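\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,multicol,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rqgr}{qgr-\!}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
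\newcommand{\NN}{\mathbb N}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\divc}{\mathbf c}
\newcommand{\divd}{\mathbf d}
\newcommand{\dive}{\mathbf e}
\newcommand{\bbar}[1]{\overline{#1}}

\begin{document}
\title{General noncommutative blowups and the optimal bound on the number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative projective geometry, noncommutative blowing up, elliptic algebras, Sklyanin algebras, noetherian graded rings}
\subjclass[2020]{14A22, 14H52, 16E65, 16P40, 16S38, 16W50}

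\begin{abstract}
Let $T$ be a connected graded algebra with a central regular element $g$ such that $T/gT$ is a twisted homogeneous coordinate ring $B(Y,\sM,\tau)$. Rogalski, Sierra and Stafford constructed a blowup of $T$ at an effective divisor $\divd$ under four hypotheses: $Y$ is a smooth elliptic curve, $\tau$ has infinite order, $\deg g=1$, and $\deg\divd<\deg\sM$. We remove the first three. Thus $Y$ may be any projective scheme, with $\tau$ and $\deg g$ arbitrary, as long as $\sM(-\divd)$ is $\tau$-ample.

We then prove that the fourth hypothesis cannot be avoided by any other choice of graded ring. Van den Bergh's blowup of a Sklyanin plane at $d$ points has a noetherian homogeneous coordinate ring if and only if $d\leq 8$ or $\tau$ has finite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

A commutative projective variety can be blown up along any closed subscheme, and the result always has a noetherian homogeneous coordinate ring. This paper asks how much of that survives for noncommutative graded rings. We find that ring-theoretic blowing up needs far fewer hypotheses than have been imposed on it, but that the usual limit on the number of points is unavoidable.

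Our starting point is the main theorem of Rogalski, Sierra and Stafford \cite[Theorem~1.1]{RSS}. Fix an algebraically closed field $\kk$. An \emph{elliptic algebra} is a connected graded domain $T$ with a central element $g\in T_1$ such that $T/gT\cong B(E,\sM,\tau)$, where $E$ is a smooth elliptic curve and $|\tau|=\infty$. For each effective divisor $\divd$ with $\deg\divd<\deg\sM$, their theorem produces an elliptic subalgebra $T(\divd)\subseteq T$ in which $\sM$ has been replaced by $\sM(-\divd)$. The proof describes objects of finite length by matrices indexed by an infinite orbit of $\tau$, and so it is tied to this setting.

Here we let $T$ be any connected graded algebra with a central regular element $g\in T_\gamma$, where $\gamma\geq1$, such that $T/gT\cong B(Y,\sM,\tau)$. The projective scheme $Y$ and the automorphism $\tau$ are arbitrary, and $\sM$ is $\tau$-ample. (See Section~\ref{BACKGROUND} for the notation.) We attach a subalgebra $T(Z)\subseteq T$ to every closed subscheme $Z\subseteq Y$. For divisors the outcome is as follows.

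\begin{theorem}\label{ithm:main}
{\rm(Theorem~\ref{thm:main})}
Let $\divd$ be an effective Cartier divisor on $Y$ such that $\sN=\sM(-\divd)$ is $\tau$-ample. Set $R=T(\divd)$, $C=B(Y,\sN,\tau)$ and $b=\sum_{n\geq1}\dim H^1(Y,\sN_n)<\infty$.
\begin{enumerate}
\item $R\cap gT=gR$, and $R/gR$ is a subalgebra of $C$ of codimension at most $b$.
\item $R$ is strongly noetherian, satisfies $\chi$ and has a balanced dualizing complex. If $Y$ is integral then $R$ and $T$ have the same graded quotient ring.
\item If $b=0$ then $R/gR=C$ and $h_R(t)=h_C(t)/(1-t^\gamma)$. If in addition $Y$ is a normal variety, then $R$ is a maximal order.
\item {\rm(Proposition~\ref{prop:iterate})} Blowups with $b=0$ may be carried out in stages: $T(\divc+\dive)=T(\divc)(\dive)$.
\end{enumerate}
\end{theorem}

Part~(1) also holds for suitable centres of higher codimension, though not for all of them; see Proposition~\ref{prop:lift} and Example~\ref{eg:codim}. On curves of genus one we obtain the conclusions of \cite[Theorem~1.1]{RSS}, adjusted where necessary, for every automorphism. We also determine $T(\divd)$ for divisors of every degree.

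\begin{theorem}\label{ithm:curve}
{\rm(Theorem~\ref{thm:curve})}
Suppose that $Y=E$ is an integral curve of arithmetic genus one, possibly singular. Let $\mu=\deg\sM$, and let $R=T(\divd)$ for an effective Cartier divisor $\divd$ of degree $d$.
\begin{enumerate}
\item If $d<\mu$ then $R/gR=B(E,\sM(-\divd),\tau)$, and $R$ is Auslander-Gorenstein and Cohen-Macaulay. If $E$ is smooth then $R$ is a maximal order, generated by $g$ and elements of degree at most $3$.
\item If $d\geq\mu$ then $R$ is a commutative polynomial ring in one or two variables.
\end{enumerate}
\end{theorem}

The collapse in Part~(2) also occurs for commutative surfaces, where $T(\divd)$ is an anticanonical ring. There it is repaired by choosing another ample line bundle, and something similar can be done whenever $|\tau|<\infty$ (Proposition~\ref{prop:finite}). For $|\tau|=\infty$, Van den Bergh \cite{VdB2} constructs the blowup at any number of points, but only as a category. This leaves the following question.

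\begin{question}\label{qu}
If $d\geq\mu$, is the blowup of the form $\rqgr A$ for some other noetherian graded algebra $A$?
\end{question}

Our second main result answers this for Sklyanin planes, where $\mu=9$, and for all noncommutative rational surfaces with a smooth anticanonical curve.

\begin{theorem}\label{ithm:sharp}
{\rm(Theorem~\ref{thm:sharp})}
Let $S$ be a quadratic Sklyanin algebra, with $S/gS\cong B(E,\sL,\sigma)$. Let $\sX$ be obtained from $\rqgr S$ by successively blowing up $d$ arbitrary points of $E$. Then $\sX\simeq\rqgr A$ for some right noetherian $\NN$-graded algebra $A$ if and only if $d\leq8$ or $|\sigma|<\infty$.

The same holds for every noncommutative rational surface with smooth anticanonical curve, with $d\leq 8$ replaced by $K^2>0$ and $\sigma$ by the associated translation of that curve.
\end{theorem}

Nothing further is assumed about $A$. It need not be a domain, satisfy $\chi$, contain a central element, or lie in the graded quotient ring of $S$. The idea of the proof is that the shift functor of $A$ must fix a nef class. When $K^2\leq0$ this forces a relation in the Grothendieck group, and the restriction of that relation to $E$ says that $\sigma$ has finite order. The argument uses the finite rank of the Grothendieck group and the Euler form, so we do not settle Question~\ref{qu} for an arbitrary elliptic algebra.

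Several cases of Theorems~\ref{ithm:main} and~\ref{ithm:curve} were known. Before \cite{RSS}, Rogalski \cite{Ro2} treated $T=S^{(3)}$ with $d\leq7$, and $T=S$ with $d=1$. Hipwood \cite{Hi} later added $T=S$ with $d=2$. All of these results assume that $|\sigma|=\infty$. Van den Bergh's categorical blowup allows any automorphism of a Cohen-Macaulay curve. Building on it, Rains \cite{Ra1} developed the geometry of noncommutative rational surfaces, and obtained their anticanonical rings without restriction on the parameter; see \cite{Ra2} and \cite[\S16.4]{Ra3}. For those particular rings, Theorem~\ref{ithm:curve} overlaps with his work. The ``if'' half of Theorem~\ref{ithm:sharp} is also largely due to Van den Bergh and Rains. The new part is the ``only if'' half.

As for methods, our right ideals are a concrete form of the twisted Rees algebra of \cite{VdB2}, built from functors that generalise those in \cite[Section~3]{RSS}. Lemma~\ref{lem:F}(3) replaces the local computations of those papers. The use of eigenvectors in the nef cone is adapted from Keeler's study of $\sigma$-ampleness \cite{Ke}.

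\subsection*{Organisation of the paper}
Section~\ref{BACKGROUND} fixes notation and collects standard facts. Section~\ref{IDEALS} attaches a chain of right ideals to a closed subscheme. These are used in Section~\ref{BLOWUP} to define $T(Z)$ and prove Theorem~\ref{ithm:main}. Section~\ref{CURVES} treats curves of genus one. Theorem~\ref{ithm:sharp} is proved in Section~\ref{SHARP}, which is followed by an index of notation.

\section{Basic properties}\label{BACKGROUND}

The field $\kk$ is algebraically closed of any characteristic, and all functors are $\kk$-linear. For a right noetherian $\NN$-graded algebra $A$, let $\rqgr A$ be the category of finitely generated graded right modules modulo right bounded ones. It comes with a quotient functor $\pi$, a section functor $\omega$ and shifts $M[n]_m=M_{m+n}$. We abbreviate ``connected graded'' to cg. Undefined ring-theoretic terms are as in \cite[Section~2]{RSS} and \cite[Section~2]{Ro2}.

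Let $\tau$ be an automorphism of a projective scheme $Y$. Write $\sF^\tau=\tau^*\sF$ for a sheaf and $Z^\tau=\tau^{-1}(Z)$ for a subscheme. For an invertible sheaf $\sM$ and a divisor $\divd$, put\label{notation}
\[
\sM_n=\sM\otimes\sM^\tau\otimes\cdots\otimes\sM^{\tau^{n-1}},\qquad
\divd_n=\divd+\divd^\tau+\cdots+\divd^{\tau^{n-1}},
\]
with $\divd_n=0$ for $n\leq0$. The \emph{twisted homogeneous coordinate ring} is $B=B(Y,\sM,\tau)=\bigoplus_{n\geq0}H^0(Y,\sM_n)$, where $xy=x\otimes y^{\tau^m}$ for $x\in B_m$. One calls $\sM$ \emph{$\tau$-ample} if, for each coherent $\sF$, we have $H^i(Y,\sF\otimes\sM_n)=0$ for $i>0$ and $n\gg0$. On an integral curve this just means that $\deg\sM>0$.

Suppose that $\sM$ is $\tau$-ample. By \cite{AV}, $\sF\otimes\sM_n$ is globally generated for $n\gg0$, and $\sF\mapsto\pi\bigoplus_n H^0(Y,\sF\otimes\sM_n)$ is an equivalence $\coh Y\simeq\rqgr B$. We treat it as an identification, so that
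\begin{equation}\label{eq:shift}
\sF[n]=(\sF\otimes\sM_n)^{\tau^{-n}}\qquad\text{for } n\geq 0.
\end{equation}
The opposite ring of $B$ is a ring of the same kind \cite{Ke}. Moreover, $B$ is strongly noetherian \cite[Proposition~4.13]{ASZ}, and it satisfies $\chi$ and has finite cohomological dimension \cite[Section~7]{AZ}.

\begin{proposition}\label{prop:good}
Let $U$ be a cg algebra with a central regular homogeneous element $g$ of positive degree. Suppose that $\bbar U=U/gU$ is a graded subalgebra of finite codimension in such a ring $B$. Then, on both sides, $U$ is strongly noetherian, satisfies $\chi$ and has finite cohomological dimension. It also has a balanced dualizing complex.
\end{proposition}

\begin{proof}
The ring $\bbar U$ contains some $P=B_{\geq n}$. Let $\kk'$ be a commutative noetherian algebra and $I$ a right ideal of $\bbar U\otimes\kk'$. Then $IP\subseteq I\subseteq IB$. The outer terms are finitely generated over $B\otimes\kk'$, hence over $\bbar U\otimes\kk'$, and $IB/IP$ is a finite $\kk'$-module. So $I$ is finitely generated, and $\bbar U$ is strongly noetherian. It satisfies $\chi$ and has finite cohomological dimension by \cite[Proposition~2.5 and Lemma~8.2]{AZ}.

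These three properties lift along $g$, by \cite[Proposition~4.9]{ASZ} and \cite[Theorem~8.8]{AZ}. The last two, on both sides, give a balanced dualizing complex \cite[Theorem~6.3]{VdB1}.
\end{proof}

The following is assumed until the end of Section~\ref{CURVES}.

\begin{hypothesis}\label{hyp}
$T$ is a cg algebra with a central regular element $g\in T_\gamma$, where $\gamma\geq1$, and $T/gT=B=B(Y,\sM,\tau)$. Here $Y$ is a projective scheme, $\tau$ is an automorphism of $Y$ and $\sM$ is $\tau$-ample.
\end{hypothesis}

Put $\sO=\pi(T)$ and $H^i(\sG)=\Ext^i(\sO,\sG)$ for $\sG\in\rqgr T$. Let $\sG g$ be the image of $g\colon\sG[-\gamma]\to\sG$. The objects with $\sG g=0$ form the subcategory $\coh Y$. Bars denote images in $B$, or in $\sO/\sO g=\sO_Y$.

\begin{lemma}\label{lem:cohom}
\begin{enumerate}
\item Each $H^i(\sG)$ is finite-dimensional, and $H^i(\sG[n])=0$ for $i>0$ and $n\gg0$. If $\sF\in\coh Y$ and $n\geq0$, then $H^i(\sF[n])=H^i(Y,\sF\otimes\sM_n)$.
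\item $\omega(\sO)=T$, and $H^1(\sO[n])=0$ for $n\geq-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $T$ satisfies $\chi$, this follows from \cite[Theorems~7.4 and~8.3]{AZ} and \eqref{eq:shift}.

(2) Global generation shows that $\Hom_T(\kk,B)=0$. As $g$ is regular and kills $\Ext_T^i(\kk,T)$, we get $\Hom_T(\kk,T)=\Ext^1_T(\kk,T)=0$. Thus $\omega(\sO)=T$. For $n\geq-\gamma$ the map $T_{n+\gamma}\to H^0(Y,\sM_{n+\gamma})$ is onto, so $H^1(\sO[n])$ embeds in $H^1(\sO[n+\gamma])$. Now iterate and use Part~(1).
\end{proof}

\section{Right ideals attached to a closed subscheme}\label{IDEALS}

Let $Z\subseteq Y$ be a closed subscheme, with ideal sheaf $\sI$. In this section we construct the right ideals of $T$ that play the part of the powers of the ideal of $Z$. Note that $\coh Z$ is closed under subquotients and finite direct sums in $\rqgr T$. By \eqref{eq:shift}, the shift $[-m]$ carries it onto $\coh Z^{\tau^m}$.

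\begin{definition}\label{def:F}
For $\sG\in\rqgr T$, let $F_Z\sG\subseteq\sG$ be the preimage of $\sI\cdot(\sG/\sG g)$. Equivalently, $F_Z\sG$ is the smallest subobject of $\sG$ with quotient in $\coh Z$.
\end{definition}

For $\sG\subseteq\sO$ and $x\in T_m$, write $x\sG\subseteq\sO$ for the image of $\sG[-m]$ under left multiplication by $x$. Thus $g\sG=\sG g$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item If $f\colon\sG\to\sG'$ is a morphism then $f(F_Z\sG)\subseteq F_Z\sG'$, with equality if $f$ is onto.
\item If $\sG\subseteq\sO$ and $x\in T_m$, then $xF_Z\sG=F_{Z^{\tau^m}}(x\sG)$ and $\bbar{F_Z\sG}=\sI\,\bbar\sG$.
\item If $\sG\subseteq\sO$ and the sheaf $\Tor_1^{\sO_Y}(\sO_Z,\bbar\sG)$ is zero, then
$F_Z\sG\cap\sO g=\sG g+F_Z(\sG\cap\sO g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The object $\sG/f^{-1}(F_Z\sG')$ embeds in $\sG'/F_Z\sG'$, so it lies in $\coh Z$. If $f$ is onto then $\sG'/f(F_Z\sG)$ is a quotient of $\sG/F_Z\sG$, so it too lies in $\coh Z$.

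(2) Apply Part~(1) to the surjections $\sG[-m]\to x\sG$ and $\sG\to\bbar\sG$.

(3) Put $\sG'=\sG\cap\sO g$. Then $\sA'=\sG'/\sG g\subseteq\sA=\sG/\sG g$ are coherent sheaves on $Y$, with $\sA/\sA'=\bbar\sG$. By hypothesis $\sA'/\sI\sA'\to\sA/\sI\sA$ is injective; that is, $\sI\sA\cap\sA'=\sI\sA'$. Take preimages in $\sG$. By Part~(1), the preimage of $\sI\sA'$ is $\sG g+F_Z\sG'$.
\end{proof}

\begin{definition}\label{def:J}
Write $F_n=F_{Z^{\tau^n}}$. Define $\sJ_n=\sJ_n(Z)\subseteq\sO$ by $\sJ_n=\sO$ for $n\leq0$ and
\[
\sJ_n=F_{n-1}\sJ_{n-1}+\sJ_{n-\gamma}\,g\qquad\text{for }n\geq1.
\]
Let $J_n=J_n(Z)$ be the right ideal $\omega(\sJ_n)$ of $T$. Thus $(J_n)_m=H^0(\sJ_n[m])=\{x\in T_m: x\sO\subseteq\sJ_n\}$.

Put $\sI_n=\sI\,\sI^\tau\cdots\sI^{\tau^{n-1}}$, with $\sI_n=\sO_Y$ for $n\leq0$. We call $Z$ \emph{$\tau$-transverse} if the multiplication map $\sI_n\otimes\sI^{\tau^n}\to\sI_{n+1}$ is injective for all $n\geq1$.
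\end{definition}

Every effective Cartier divisor is $\tau$-transverse, and so is every subscheme whose translates are pairwise disjoint. For any $Z$ and all $n\in\ZZ$ we have
\begin{equation}\label{eq:incl}
F_{n-1}\sJ_{n-1}+\sJ_{n-\gamma}\,g\ \subseteq\ \sJ_n\ \subseteq\ \sJ_{n-1}.
\end{equation}
The second inclusion follows by induction, since $\sJ_{n-\gamma}g\subseteq\sJ_{n-1-\gamma}g\subseteq\sJ_{n-1}$.

\begin{proposition}\label{prop:layers}
If $Z$ is $\tau$-transverse, then $\bbar{\sJ_n}=\sI_n$ and $\sJ_n\cap\sO g=\sJ_{n-\gamma}\,g$ for all $n\in\ZZ$. Hence for $m\geq0$ there is an exact sequence
\begin{multline}\label{eq:les}
0\to(J_{n-\gamma})_{m-\gamma}\xrightarrow{\ g\ }(J_n)_m\to H^0(Y,\sI_n\sM_m)\\
\to H^1(\sJ_{n-\gamma}[m-\gamma])\to H^1(\sJ_n[m])\to H^1(Y,\sI_n\sM_m).
\end{multline}
\end{proposition}

\begin{proof}
Both equalities are trivial for $n\leq0$, and the first follows from Lemma~\ref{lem:F}(2) by induction. Let $n\geq1$. Transversality says that $\Tor_1(\sO_Y/\sI^{\tau^{n-1}},\sI_{n-1})=0$. So Lemma~\ref{lem:F}(2,3) and induction give
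\[
F_{n-1}\sJ_{n-1}\cap\sO g=\sJ_{n-1}g+F_{n-1}(\sJ_{n-1-\gamma}\,g)=(\sJ_{n-1}+F_{n-1-\gamma}\sJ_{n-1-\gamma})g.
\]
By \eqref{eq:incl} this lies in $\sJ_{n-\gamma}g$, and the second equality follows from the modular law. We now have an exact sequence $0\to\sJ_{n-\gamma}[-\gamma]\to\sJ_n\to\sI_n\to0$. Shift it by $m$ and take cohomology.
\end{proof}

\begin{lemma}\label{lem:mult}
For any $Z$, any $k,\ell\in\ZZ$ and any $m\geq0$, we have $J_k(Z)_m\,J_\ell(Z^{\tau^{k-m}})\subseteq J_{k+\ell}(Z)$.
\end{lemma}

\begin{proof}
Let $x\in J_k(Z)_m$ and write $\sJ'_\ell=\sJ_\ell(Z^{\tau^{k-m}})$. We show that $x\sJ'_\ell\subseteq\sJ_{k+\ell}$. If $\ell\leq0$, then $x\sO\subseteq\sJ_k\subseteq\sJ_{k+\ell}$. If $\ell\geq1$, then Lemma~\ref{lem:F}(2), induction and \eqref{eq:incl} give
\[
x\sJ'_\ell=F_{k+\ell-1}(x\sJ'_{\ell-1})+x\sJ'_{\ell-\gamma}\,g\subseteq F_{k+\ell-1}\sJ_{k+\ell-1}+\sJ_{k+\ell-\gamma}\,g\subseteq\sJ_{k+\ell}.\qedhere
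\]
\end{proof}

\section{The blowups \texorpdfstring{$T(Z)$}{T(Z)}}\label{BLOWUP}

We can now define the blowups and prove Theorem~\ref{ithm:main}.

\begin{definition}\label{def:blowup}
The \emph{blowup of $T$ at $Z$} is $T(Z)=\bigoplus_{n\geq0}J_n(Z)_n$. It contains $g$, and it is a subalgebra of $T$ by Lemma~\ref{lem:mult}.
\end{definition}

\begin{proposition}\label{prop:lift}
Let $Z$ be $\tau$-transverse, and put $R=T(Z)$ and $C=\bigoplus_{n\geq0}H^0(Y,\sI_n\sM_n)\subseteq B$. Then $R\cap gT=gR$, so that $R/gR=\bbar R\subseteq C$. Moreover, for every $N\geq1$,
\[
\sum_{n=1}^N\dim(C_n/\bbar R_n)\ \leq\ \sum_{n=1}^{N-\gamma}\dim H^1(Y,\sI_n\sM_n).
\]
\end{proposition}

\begin{proof}
Take $m=n$ in \eqref{eq:les}. The first three terms give the first assertion. Put $a_n=\dim H^1(\sJ_n[n])$, $b_n=\dim H^1(Y,\sI_n\sM_n)$ and $c_n=\dim C_n/\bbar R_n$. For $n\geq1$ the remaining terms give
\[
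c_n\leq a_{n-\gamma}\qquad\text{and}\qquad c_n\leq a_{n-\gamma}-a_n+b_n.
\]
By Lemma~\ref{lem:cohom}(2), $a_n=0$ for $-\gamma<n\leq0$. Add the second inequality for $1\leq n\leq N-\gamma$ to the first inequality for the remaining $n\leq N$. All the $a_n$ with $n\geq 1$ cancel.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\divd$ be an effective Cartier divisor on $Y$ such that $\sN=\sM(-\divd)$ is $\tau$-ample. Set $R=T(\divd)$, $C=B(Y,\sN,\tau)$ and $b=\sum_{n\geq1}\dim H^1(Y,\sN_n)$.
\begin{enumerate}
\item $R\cap gT=gR$, and $R/gR$ has codimension at most $b<\infty$ in $C$.
\item $R$ is strongly noetherian, satisfies $\chi$, and has finite cohomological dimension and a balanced dualizing complex. If $Y$ is integral then $T$ is a domain and $Q_{gr}(R)=Q_{gr}(T)$.
\item If $b=0$ then $R/gR=C$ and $h_R(t)=h_C(t)/(1-t^\gamma)$. If also $Y$ is a normal variety, then $R$ is a maximal order.
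\end{enumerate}
\end{theorem}

\begin{proof}
Part~(1) and the first sentences of Parts~(2) and~(3) follow from Propositions~\ref{prop:lift} and~\ref{prop:good}.

Suppose that $Y$ is integral. Then $B$, and hence $T$, is a domain. Fix $m\geq1$ and let $\divd'=\divd^{\tau^{-m}}$. Consider \eqref{eq:les} for $J_{n+m}(\divd')_n$. The sheaf on $Y$ that appears there is $\sN_n(-\divd'_m)$, which for $n\gg0$ has $H^1=0$ and $H^0\neq0$. So the maps
\[
H^1(\sJ_{n+m-\gamma}(\divd')[n-\gamma])\to H^1(\sJ_{n+m}(\divd')[n])
\]
are onto for $n\gg0$. These spaces are finite-dimensional, so the maps are bijective for $n\gg0$. Thus there is a nonzero $y\in J_{n+m}(\divd')_n$ for some $n$. Lemma~\ref{lem:mult} with $k=0$ gives $T_my\subseteq R$. Hence $x_1x_2^{-1}=(x_1y)(x_2y)^{-1}\in Q_{gr}(R)$ for all nonzero $x_1,x_2\in T_m$. So the two graded quotient rings agree in degree zero. Since $R_n\neq0$ for all $n\gg0$, they are equal.

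Finally, suppose that $b=0$ and that $Y$ is a normal variety. For a nonzero graded ideal $I$, let $O(I)$ be the set of $q$ in the graded quotient ring with $qI\subseteq I$. By \cite[Lemma~9.1]{Ro1} and left-right symmetry, it suffices to prove that $O(I)=R$ for every such ideal of $R$, using only that $R/gR=C$. Each $O(I)$ is a left bounded graded domain, so it is $\NN$-graded.

We first treat a nonzero graded ideal $P$ of $C\subseteq\kk(Y)[z;\tau]$. There is an ideal sheaf $\sA$ with $P_n=H^0(Y,\sA\sN_n)z^n$ for $n\gg0$. By global generation, if $fz^m\in O(P)$ then $f\sA^{\tau^m}\subseteq\sA\sN_m$. Letting $fz^m$ range over $C_m$ shows that $\sA^{\tau^m}\subseteq\sA$ for all $m\gg0$. Equality holds because $Y$ is noetherian, and so $\sA^\tau=\sA$. Now $f\sA\subseteq\sA\sN_m$ forces $f\in H^0(Y,\sN_m)$, by normality. Thus $O(P)=C$.

Now let $I$ be a nonzero graded ideal of $R$. After dividing by a power of $g$ we may assume that $I\not\subseteq gR$. The completely prime ideal $gR$ has a central regular generator, so it is localisable \cite[\S4.2]{MR}. Let $\Lambda$ be the localisation; then $O(I)\subseteq\Lambda$. Since $\Lambda\cap R[g^{-1}]=R$, the set $I'=\Lambda\cap I[g^{-1}]$ is a graded ideal of $R$. The ring $R'=O(I')$ satisfies $O(I)\subseteq R'\subseteq\Lambda$ and $R'\cap g\Lambda=gR'$. Its image in $\Lambda/g\Lambda$ lies in $O(\bbar{I'})=C$. Hence $R'=R+gR'$, and $R'=R$ by induction on the degree.
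\end{proof}

When $b=0$ the ring $T(\divd)$ again satisfies Hypothesis~\ref{hyp}, and so it can be blown up in turn.

\begin{proposition}\label{prop:iterate}
Let $\divc,\dive$ be effective Cartier divisors and put $\divd=\divc+\dive$. Suppose that both $\divc$ and $\divd$ satisfy the hypotheses of Theorem~\ref{thm:main}, with $b=0$. Then $T(\divd)=T(\divc)(\dive)$.
\end{proposition}

\begin{proof}
Let $R=T(\divc)$, and let $F_n$ and $\sJ_n$ refer to $\divc$. By Theorem~\ref{thm:main}(3), $T(\divd)$ and $R(\dive)$ have the same Hilbert series. So it suffices to show that $T(\divd)\subseteq R(\dive)$.

We interpolate between the chains for $\divc$ and $\divd$. For integers $n\leq m$, put $\sH_{n,m}=\sJ_m$ if $n\leq0$, put $\sH_{n,n}=\sJ_n(\divd)$, and otherwise put
\begin{equation}\label{eq:H}
\sH_{n,m}=F_{m-1}\sH_{n,m-1}+\sH_{n-\gamma,m-\gamma}\,g.
\end{equation}
Then \eqref{eq:H} holds whenever $0\leq n<m$. Induction on $m$, comparing the defining sums term by term and arguing as for \eqref{eq:incl}, shows that $\sH_{n,m}$ is decreasing in each index. The proof of Proposition~\ref{prop:layers} then gives
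\begin{equation}\label{eq:Hlayers}
\bbar{\sH_{n,m}}=\sO_Y(-\divc_m-\dive_n),\qquad\sH_{n,m}\cap\sO g=\sH_{n-\gamma,m-\gamma}\,g.
\end{equation}

Put $W_n=\dive^{\tau^{n-1}}$. We claim that $\sQ_{n,m}=\sH_{n-1,m}/\sH_{n,m}$ lies in $\coh W_n$. It is zero for $n\leq0$, so let $n\geq1$ and induct on $m$. Consider the images in $\sQ_{n,m}$ of the two summands of $\sH_{n-1,m}$ in \eqref{eq:H}. The image of the second is a quotient of $\sQ_{n-\gamma,m-\gamma}[-\gamma]\in\coh W_n$. For the first, write $\sG=\sH_{n-1,m-1}$ and $\sA=\sG/\sG g$, and let $\sI$ be the ideal of $\divc^{\tau^{m-1}}$. As $\sG g\subseteq\sH_{n,m}$, the image is a quotient of $\sI\sA/\sI\sA'$. Here $\sA'=\sO_Y(-W_n)\sA$ if $m=n$, and $\sA'=\sH_{n,m-1}/\sG g$ if $m>n$. In both cases $\sO_Y(-W_n)\sA\subseteq\sA'$, in the second case by induction. This proves the claim.

Let $L_n=\bigoplus_{m\geq n}H^0(\sH_{n,m}[m])\subseteq R$. As in Lemma~\ref{lem:mult}, if $y\in(L_n)_m$ then $y\sJ_j\subseteq\sH_{n,m+j}$ for $j\geq0$. So $L_n$ is a right ideal of $R$. Now take $y\in(L_{n-1})_m$ with $m\geq n\geq1$, and let $j\geq1$. Multiplication by $y$ gives a map $\sJ_j\to\sQ_{n,m+j}[m]$. It kills $\sJ_{j-\gamma}g$, because $y\sJ_{j-\gamma}\subseteq\sH_{n-\gamma,m+j-\gamma}$. So it factors through $\sO_Y(-\divc_j)$, and by the claim it kills the subsheaf $\sO_Y(-\divc_j-W_n^{\tau^{-m}})$. Thus $yx\in L_n$ whenever $x\in R_j$ and the section $\bbar x$ of $\sM(-\divc)_j$ vanishes on $W_n^{\tau^{-m}}$. It follows that $\pi(L_{n-1}/L_n)$ lies in $\coh W_n\subseteq\rqgr R$.

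Let $\sK_n\subseteq\pi(R)$ be the chain that Definition~\ref{def:J} attaches to $R$ and $\dive$. Since $L_{n-\gamma}g\subseteq L_n$, the last paragraph and induction give $\sK_n\subseteq\pi(L_n)$. By \eqref{eq:Hlayers} and Proposition~\ref{prop:layers}, these objects have the same image in $\sO_Y$. Their intersections with $\pi(R)g$ are $\sK_{n-\gamma}g$ and $\pi(L_{n-\gamma})g$. So $\sK_n=\pi(L_n)$ by induction. Therefore $T(\divd)_n=(L_n)_n\subseteq\omega(\sK_n)_n=R(\dive)_n$.
\end{proof}

We close the section with two centres of higher codimension. The second shows that Proposition~\ref{prop:lift} needs some hypothesis on $Z$, however the blowup is defined.

\begin{example}\label{eg:codim}
(1) Let $Y$ be integral of dimension at least $2$, and let $\sM$ be very ample. Let $Z$ be a point with an infinite orbit, every infinite subset of which is dense. Then $Z$ is $\tau$-transverse, and the ring $C$ of Proposition~\ref{prop:lift} is a na\"ive blowup algebra. By \cite{KRS}, $C$ is noetherian but not strongly noetherian, and $H^1(Y,\sI_n\sM_n)=0$ for $n\gg0$. So $T(Z)/gT(Z)$ has finite codimension in $C$, and $T(Z)$ is also noetherian but not strongly noetherian.

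(2) Let $T$ be generated by $x,y$ and central elements $z,g$, all of degree one, with $xy-yx=gz$. Then $Y=\mathbb P^2$ and $\tau=1$. For the point $Z=(0:0:1)$ we have $C=\kk[x,y]$, and $H^1(Y,\sI_n\sM_n)=0$ for all $n\geq1$. A graded subalgebra $R$ with $g\in R$ and $\bbar R=C$ contains $x$, $y$ and $gz$, but not $z$. So $R\cap gT\neq gR$.
\end{example}

\section{Curves of genus one}\label{CURVES}

In this section $Y=E$ is an integral curve of arithmetic genus one, so that $\omega_E\cong\sO_E$. Both $\tau$ and $\gamma$ are arbitrary. Let $\mu=\deg\sM$, let $\divd$ be an effective Cartier divisor of degree $d$, and put $\sN=\sM(-\divd)$.

\begin{theorem}\label{thm:curve}
Let $R=T(\divd)$.
\begin{enumerate}
\item If $d<\mu$, then Theorem~\ref{thm:main} applies with $b=0$. The ring $R$ is Auslander-Gorenstein and Cohen-Macaulay, and
\[
h_R(t)=h_T(t)-\frac{dt}{(1-t)^2(1-t^\gamma)}.
\]
\item If $d<\mu$ and $E$ is smooth, then $R$ is a maximal order and an iterated one-point blowup. It is generated by $g$ and $R_{\leq w}$, where
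\[
w=\begin{cases}
1&\text{if $\mu-d\geq3$, or if $\mu-d=2$ and $\sN^\tau\not\cong\sN$,}\\
3&\text{if $\mu-d=1$ and $\sN^{\tau^2}\cong\sN$,}\\
2&\text{otherwise.}
\end{cases}
\]
\item Suppose that $d=\mu$ and that $\sN_r\cong\sO_E$ for some $r\geq1$, and take $r$ minimal. Then $R=\kk[g,f]$ is a polynomial ring, with $\deg f=r$. In all other cases with $d\geq\mu$ we have $R=\kk[g]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $C=\bigoplus_{n\geq0}H^0(E,\sN_n)$.

(1) Riemann-Roch gives $b=0$ and the Hilbert series. By Serre duality, the local cohomology $H^i_{\mathfrak m}(C)$ vanishes for $i\neq2$, and the graded dual of $H^2_{\mathfrak m}(C)$ is isomorphic to $C$ on each side. So, by \cite[Theorems~5.1 and~6.3]{VdB1}, $C$ has finite injective dimension, and $\Ext^i_C(M,C)$ is dual to $H^{2-i}_{\mathfrak m}(M)$ for every finitely generated graded module $M$.

Let $M\neq0$. If $\GKdim M=2$, then $M$ is not Goldie torsion and so its grade is $j(M)=0$. If $\GKdim M=1$, then $\pi(M)$ is a nonzero sheaf of finite length; thus $H^2_{\mathfrak m}(M)=0\neq H^1_{\mathfrak m}(M)$ and $j(M)=1$. If $\GKdim M=0$ then $j(M)=2$. In all cases $\Ext^2_C(M,C)$ is finite-dimensional, while $\Ext^1_C(M,C)$ is Goldie torsion and so has GK-dimension at most one. Hence $C$ satisfies the graded Auslander-Gorenstein and Cohen-Macaulay conditions. These imply the ungraded conditions, and they lift along $g$ \cite[Sections~3 and~5, especially Theorem~5.10]{Le}.

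(2) The first sentence follows from Theorem~\ref{thm:main}(3) and Proposition~\ref{prop:iterate}. It remains to show that $C$ is generated in degrees at most $w$. For invertible sheaves $\sP,\sP'$ on $E$ of degree at least $2$, the map $H^0(\sP)\otimes H^0(\sP')\to H^0(\sP\otimes\sP')$ is onto unless $\sP\cong\sP'$ has degree $2$ \cite[Lemma~3.1]{Ro2}. This settles the case $\mu-d\geq2$.

Now let $\sN\cong\sO_E(p)$. For $n\geq3$, the space $C_1C_{n-1}$ is the hyperplane $H^0(E,\sN_n(-p))$ of $C_n$. If $n\geq4$ then $C_2C_{n-2}$ has no base point, so it is not contained in this hyperplane. Finally, $C_2C_1=H^0(E,\sN_3(-p^{\tau^2}))$, which differs from $C_1C_2$ unless $p^{\tau^2}=p$.

(3) For $n\geq1$ we have $C_n=0$ unless $\sN_n\cong\sO_E$. If that never happens, then $R=\kk[g]$ by Proposition~\ref{prop:lift}. Otherwise it happens exactly when $r$ divides $n$, and $C$ is a polynomial ring on one generator of degree $r$. As $H^1(E,\sN_n)=0$ for $0<n<r$, Proposition~\ref{prop:lift} with $N=r$ shows that this generator lifts to some $f\in R_r$. Hence $R/gR=\kk[\bbar f]$ and $R=\kk[g,f]$.
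\end{proof}

\begin{remark}
In the setting of \cite{RSS}, our $T(\divd)$ is the ring defined there. Indeed, $F_\divc F_\dive\sG\subseteq F_{\divc+\dive}\sG$ by Lemma~\ref{lem:F}(1). So \cite[Lemma~4.2]{RSS} shows that the right ideal $M(n,\divd)$ of that paper lies in $J_n(\divd)$. The two have the same dimension in degree $n$, by \cite[Proposition~5.2]{RSS}. Similarly, our construction recovers the rings $S(\divd)$ of \cite{Hi}.
\end{remark}

When $\tau$ has finite order, divisors of large degree can be handled by changing the polarisation.

\begin{proposition}\label{prop:finite}
Suppose that $\gamma=1$ and $\tau^r=1$, and let $d$ be arbitrary. Choose $m\geq2$ with $m\equiv1\pmod r$ and $m\mu>d$. Then $A=\bigoplus_{n\geq0}J_n(\divd)_{mn}$ is a noetherian subalgebra of $T^{(m)}$ with the same graded quotient ring, and $\dim A_n=\dim T_{mn}-d\binom{n+1}2$.
\end{proposition}

\begin{proof}
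By Lemma~\ref{lem:mult}, $A$ is a subalgebra. For $v=(n,i)$ with $0\leq i\leq mn$, put $\sP_v=\sM_{mn-i}(-\divd_{n-i})$. This has positive degree when $i<mn$. By \eqref{eq:les} and Lemma~\ref{lem:cohom}(2), the graded ring associated to the filtration $A\cap g^iT$ is
\[
G=\bigoplus_vG_v\subseteq\kk(E)[z;\tau][g],\qquad G_v=H^0(E,\sP_v)z^{mn-i}g^i.
\]
This gives the dimension formula.

Let $v_1,v_2,v_3$ be $2r$ times $(1,0)$, $(1,1)$, $(1,m)$. The sheaves $\sP_{v_j}$ are globally generated. The spaces $G_{v_j}$ are stable under conjugation by $z$, and generate a commutative algebra $G'$. The index set of $G$ is a finite union of sets $u+\NN v_j+\NN v_{j+1}$, where $u$ lies in the cone spanned by $v_j$ and $v_{j+1}$. The corresponding part of $G$ is
\[
\bigoplus_{k,\ell\geq0}H^0(E,\sP_u\otimes\sP_{v_j}^{\,k}\otimes\sP_{v_{j+1}}^{\,\ell}).
\]
This is a finite module over $\kk[G_{v_j},G_{v_{j+1}}]$ on either side, by Serre's theorem applied to the globally generated sheaf $\sO(1)$ on $\mathbb P(\sP_{v_j}\oplus\sP_{v_{j+1}})$. So $G$ is finite over $G'$ on both sides. Thus $G$, and hence $A$, is noetherian. The quotient rings agree because $A_n\supseteq g^nT_{(m-1)n}$.
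\end{proof}

\section{On the nonexistence of coordinate rings}\label{SHARP}

We now turn to Question~\ref{qu}. Throughout the section, $\sX$ is the category of coherent sheaves on a noncommutative rational surface, in the sense of \cite{Ra1}, whose anticanonical curve $E$ is smooth. Such a surface is obtained from a noncommutative plane or Hirzebruch surface by a sequence of Van den Bergh's blowups at points of $E$, with repetitions allowed.

We use only the following properties of $\sX$. They are due to Van den Bergh \cite{VdB2} and Rains \cite{Ra1}, and the theory is surveyed in \cite[Section~4]{Ra2}.

\begin{enumerate}
\item[(X1)] \emph{Serre duality} \cite[Section~4]{Ra1}. The category $\sX$ is noetherian, with finite-dimensional Ext groups. It has an autoequivalence $\theta$ with natural isomorphisms $\Ext^i(M,N)\cong\Ext^{2-i}(N,\theta M)^*$.

\item[(X2)] \emph{The curve} \cite{VdB2}, \cite[Section~4]{Ra1}. There is a natural map $g_M\colon\theta M\to M$, with $g_{\theta M}=\theta(g_M)$. The objects with $g_M=0$ form the subcategory $\coh E$. On it $\theta^{-1}$ acts as $\tau_*(-\otimes\sN)$, where $\tau$ is a translation and $\sN$ is invertible of degree $K^2$. Write $M|_E=\coker g_M$. If $g_M$ is injective and $F\in\coh E$, then $\Ext^i(M,F)=\Ext^i_E(M|_E,F)$.

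\item[(X3)] \emph{Numerical invariants} \cite[Section~7]{Ra1}.\label{numerical} The group $K_0(\sX)$ is free of finite rank, and the Euler form $\chi$ is nondegenerate. All points $\sO_p$ of $E$ have the same class $\epsilon$. The \emph{rank} $\rk=\chi(-,\epsilon)=\chi(\epsilon,-)$ is nonnegative on objects. On the lattice $\NS=\ker(\rk)/\ZZ\epsilon$, the form $x\cdot y=-\chi(x,y)$ is symmetric and nondegenerate, with exactly one positive eigenvalue.

\item[(X4)] \emph{Line bundles} \cite[Sections~7--9]{Ra1}. There is a class of rank one objects called line bundles, which includes $\sO_\sX$. A line bundle $L$ has no nonzero subobject of rank zero, $L|_E$ is invertible, and $\Ext^*(L,L)=\kk$. Let $c_1(M)\in\NS$ be the class of $[M]-\rk(M)[\sO_\sX]$. Then every element of $\NS$ is $c_1(L)$ for some line bundle $L$.

\item[(X5)] \emph{Ample classes} \cite[Section~9]{Ra1}. Call $\nu\in\NS_{\mathbb R}$ \emph{nef} if $\nu\cdot c_1(M)\geq0$ for all $M$ of rank zero. The nef cone has nonempty interior. There is a sequence of line bundles $L_n$ such that, for each $M$ and all $n\gg0$, $M$ is a quotient of a finite direct sum of copies of $L_n$ and $\Ext^i(L_n,M)=0$ for $i>0$.

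\item[(X6)] \emph{Finite order} \cite[Section~7]{ATV}, \cite[Section~3]{Ra1}. If $|\tau|<\infty$, then $\sX$ is the category of coherent modules over a coherent sheaf of algebras on a commutative projective surface.
\end{enumerate}

For the $d$-point blowup of the Sklyanin plane in Theorem~\ref{ithm:sharp}, one has $\tau=\sigma^3$ and $K^2=9-d$.

Call $M$ \emph{$g$-torsionfree} if $g_M$ is injective or, equivalently, if $M$ has no nonzero subobject in $\coh E$. Sheaves on $E$ have rank zero, so subobjects of direct sums of line bundles are $g$-torsionfree. By (X5), the $g$-torsionfree objects therefore generate $K_0(\sX)$. The snake lemma gives a restriction map
\[
\rho\colon K_0(\sX)\to K_0(E),\qquad[M]\mapsto[\coker g_M]-[\ker g_M].
\]
Put $\delta=\deg\circ\rho$. By (X2), for all $\xi\in K_0(\sX)$,
\begin{equation}\label{eq:rho}
\rk\xi=\rk\rho(\xi),\qquad\chi(\xi,\sO_E)=-\delta(\xi),\qquad\delta(\sO_E)=K^2,\qquad\rho(\epsilon)=[\sO_p]-[\sO_{\tau^{-1}(p)}].
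\end{equation}
The classes of rank and degree zero in $K_0(E)$ form the group $\Pic^0E$. In it, $\rho(\epsilon)$ has the same order as $\tau$.

\begin{lemma}\label{lem:preserve}
Suppose that $\tau\neq1$, and let $s$ be any autoequivalence of $\sX$. Then $s$ restricts to an autoequivalence of $\coh E$. It commutes with $\rho$, preserves rank and fixes $\epsilon$.
\end{lemma}

\begin{proof}
By (X1) and Yoneda's lemma, $s\theta M\cong\theta sM$ for all $M$. Since $\tau$ has no fixed points, the simple objects $\theta s\sO_p$ and $s\sO_p$ are not isomorphic. So $g_{s\sO_p}=0$; that is, $s\sO_p\in\coh E$.

Let $V$ be a vector bundle on $E$. No nonzero subobject of $V$ is killed by all maps from $V$ to the $\sO_p$. So no nonzero subobject of $sV$ is killed by all maps from $sV$ to objects of $\coh E$. The image of $g_{sV}$ is killed by all such maps, and hence $sV\in\coh E$. Taking quotients gives $s(\coh E)\subseteq\coh E$, and the same holds for $s^{-1}$.

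It follows that $s$ preserves $g$-torsionfree objects. It commutes with $M\mapsto M|_E$, since $M|_E$ is the largest quotient of $M$ in $\coh E$. So $s$ commutes with $\rho$. An autoequivalence of $\coh E$ preserves rank and permutes the points, which gives the remaining assertions.
\end{proof}

The next result is the heart of Theorem~\ref{ithm:sharp}. Call an autoequivalence $s$ \emph{generating}\label{generating} if there is an object $P$ such that every object of $\sX$ is a quotient of a finite direct sum of objects $s^{-n}P$ with $n\geq0$.

\begin{proposition}\label{prop:none}
If $|\tau|=\infty$ and $K^2\leq0$, then $\sX$ has no generating autoequivalence.
\end{proposition}

\begin{proof}
Suppose that $s$ is generating. By Lemma~\ref{lem:preserve} and \cite[Corollary~6.9]{AZ}, it acts on $\coh E$ as $\alpha_*(-\otimes\sP)$, for an automorphism $\alpha$ and an invertible sheaf $\sP$. Every positive power of $s$ is generating, so we may assume that $\alpha$ is a translation. Then $s$ acts trivially on $\Pic^0E\subseteq K_0(E)$. By (X5) we may also assume that $P$ is a line bundle.

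\emph{Step 1: degrees on $E$.} Let $\ell=\deg\sP$. Then
\begin{equation}\label{eq:delta}
\delta\circ s=\delta+\ell\rk.
\end{equation}
Every invertible sheaf on $E$ receives a nonzero map from some $s^{-n}(P|_E)$ with $n\geq0$. The latter is invertible of degree $\delta(P)-n\ell$, so $\ell>0$.

\emph{Step 2: an invariant nef class.} Any two line bundles contain a common line bundle $L_n$, with quotients of rank zero. So objects of rank zero span $\NS$, and the nef cone contains no line. This cone is closed and convex, has nonempty interior, and is stable under the isometry $s^{-1}$. By the Perron-Frobenius theorem for such cones \cite{Bi}, there is a nef class $\nu\neq0$ with $s^{-1}\nu=\lambda\nu$, where $\lambda$ is the spectral radius of $s^{-1}$. As $s^{-1}$ has determinant $\pm1$ on $\NS$, we have $\lambda\geq1$.

Define $v(\xi)=\nu\cdot c_1(\xi)$ on $K_0(\sX)$, and put $c=-v(s^{-1}\sO_\sX)$. Then
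\[
v(s^{-1}\xi)=\lambda^{-1}v(\xi)-c\rk\xi.
\]
If $\lambda>1$, or if $\lambda=1$ and $c\leq0$, then the numbers $v(s^{-n}P)$ with $n\geq0$ are bounded below. But each line bundle $L$ receives a nonzero map from some such $s^{-n}P$. That map is injective with cokernel of rank zero, so $v(L)\geq v(s^{-n}P)$. By (X4), the nonzero linear form $x\mapsto\nu\cdot x$ would then be bounded below on $\NS$, which is impossible. Hence $\lambda=1$ and
\begin{equation}\label{eq:v}
v\circ s=v+c\rk,\qquad c>0.
\end{equation}

\emph{Step 3: a relation in $K_0(\sX)$.} Both $v$ and $\delta$ vanish on $\epsilon$. Also $v(\sO_E)\geq0$, whereas $\delta(\sO_E)=K^2\leq0$. So some combination of $v$ and $\delta$ with nonnegative coefficients, not both zero, vanishes on $\sO_E$. By \eqref{eq:delta} and \eqref{eq:v}, a positive multiple $\phi$ of this combination satisfies
\[
\phi(\epsilon)=\phi(\sO_E)=0,\qquad\phi\circ s=\phi+\rk.
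\]
These are linear equations for $\phi$ with integer coefficients, so they also have a rational solution. Since $\chi$ is nondegenerate, there are then $\xi\in K_0(\sX)$ and an integer $N\geq1$ with
\[
\chi(\xi,\epsilon)=\chi(\xi,\sO_E)=0,\qquad\chi(s^{-1}\xi,-)=\chi(\xi,-)+N\chi(\epsilon,-).
\]
The last equation says that $s^{-1}\xi=\xi+N\epsilon$. By \eqref{eq:rho}, the first two say that $\rho(\xi)\in\Pic^0E$, so $s$ fixes $\rho(\xi)$. Applying $\rho$ gives $N\rho(\epsilon)=0$. Thus $\tau^N=1$, a contradiction.
\end{proof}

For the converse we follow the ampleness argument of \cite[Section~9]{VdB2}. We replace $\sO_\sX$ by a suitable line bundle so that no general position hypothesis is needed.

\begin{proposition}\label{prop:some}
If $|\tau|=\infty$ and $K^2>0$, then $\sX\simeq\rqgr A$ for an elliptic algebra $A$.
\end{proposition}

\begin{proof}
Write $M(n)=\theta^{-n}M$, and let $\sS$ consist of the objects $M$ with $M|_E=0$. For such an $M$ the maps $M\to M(1)\to M(2)\to\cdots$ are onto. As $M$ is noetherian they are eventually bijective, so $g_M$ is an isomorphism and $\rho(M)=0$. Clearly $\sS$ is closed under quotients, and so the snake lemma shows that it is closed under subobjects.

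Let $0\neq M\in\sS$. By \eqref{eq:rho}, $M$ has rank zero and $c_1(M)$ lies in $c_1(\sO_E)^\perp$. This lattice is negative definite because $K^2>0$. If $c_1(M)=0$, then $[M]=m\epsilon$ with $m=\chi(L_n,M)>0$ for $n\gg 0$, contradicting $\rho(M)=0$. So $h\cdot c_1(M)>0$, where $h\in\NS$ is a fixed class in the interior of the nef cone. In particular, $M$ has finite length.

If $M,M'\in\sS$ are nonisomorphic simple objects, then $\Hom(M,M')=0=\Ext^2(M,M')$ by (X1). Thus $c_1(M)\cdot c_1(M')\geq0$. Suppose that a class $x$ is a positive combination of the classes of each of two disjoint sets of simple objects of $\sS$. Then $x\cdot x\geq0$, so $x=0$, and pairing with $h$ shows that both sets are empty. So these classes are linearly independent, and $\sS$ has only finitely many simple objects. By (X5) and induction on length, there is a line bundle $L$ that generates every $M\in\sS$ and has $\Ext^i(L,M)=0$ for $i>0$.

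We next show that every $M\in\sX$ admits a map $P\to M$ with cokernel in $\sS$, where $P$ is a finite direct sum of objects $L(-n)$ with $n>0$. We may assume that $M$ is $g$-torsionfree. For $n\gg0$ the sheaf $M(n)|_E$ is generated by $L|_E$, and $\Ext^1_E(L|_E,M(n)|_E)=0$. So $\Ext^1(L,M(n-1))\to\Ext^1(L,M(n))$ is onto for $n\gg0$, and hence is bijective for $n\gg0$. All maps $L\to M(n)|_E$ then lift to $M(n)$, which gives the required map.

By (X4) and induction on $n$, we have $\Ext^i(L,L(n))=0$ for $i>0$ and $n\geq0$. Apply descending induction on $i$ to the kernel, image and cokernel of $P\to M$. It shows that $\Ext^i(L,M(n))=0$ for every $M$, every $i>0$ and all $n\gg0$. Applying this to the image of $P\to M$, we see that for $n\gg0$ all maps from $L(-n)$ to the cokernel lift to $M$. So $M$ is a quotient of a finite direct sum of objects $L(-n)$ with $n>0$.

Thus $(L,\theta^{-1})$ is ample in the sense of \cite[Section~4]{AZ}. By \cite[Theorem~4.5]{AZ}, $\sX\simeq\rqgr A$ for $A=\bigoplus_{n\geq0}\Hom(L,L(n))$. By (X2), $g$ defines a central regular element of $A_1$. The factor ring is $\bigoplus_n\Hom_E(L|_E,L(n)|_E)$, which is a twisted homogeneous coordinate ring for $\tau$ and an invertible sheaf of degree $K^2$.
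\end{proof}

\begin{theorem}\label{thm:sharp}
The following are equivalent.
\begin{enumerate}
\item $\sX\simeq\rqgr A$ for some right noetherian $\NN$-graded $\kk$-algebra $A$.
\item $\sX\simeq\rqgr A$ for some strongly noetherian cg algebra $A$.
\item $K^2>0$ or $|\tau|<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). In $\rqgr A$, each object $\pi(M)=\pi(M_{\geq0})$ is a quotient of a finite direct sum of objects $\pi(A)[-n]$ with $n\geq0$. So the shift functor is generating, and (1) implies (3) by Proposition~\ref{prop:none}.

Assume (3). If $|\tau|=\infty$, then (2) follows from Propositions~\ref{prop:some} and~\ref{prop:good}. Otherwise let $\sA$ be the sheaf of algebras in (X6), and choose a very ample sheaf $\sO(1)$ on the underlying surface. Then $A=\kk\oplus\bigoplus_{n\geq1}H^0(\sA(n))$ is finite over a finitely generated central subalgebra, and $\sX\simeq\rqgr A$ by Serre's theorem.
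\end{proof}

\section*{Index of Notation}
\begin{multicols}{2}
{\small\parindent=0pt
$B(Y,\sM,\tau)$, $\sM_n$, $\divd_n$, $\tau$-ample \hfill\pageref{notation}

$\epsilon$, $\rk$, $\NS$ \hfill\pageref{numerical}

Functors $F_Z$ \hfill\pageref{def:F}

Generating autoequivalence \hfill\pageref{generating}

$\sI_n$, $\sJ_n(Z)$, $J_n(Z)$ \hfill\pageref{def:J}

$\rho$, $\delta$ \hfill\pageref{eq:rho}

$T$, $g$, $\gamma$ \hfill\pageref{hyp}

$T(Z)$ \hfill\pageref{def:blowup}

$\tau$-transverse \hfill\pageref{def:J}
\par}
\end{multicols}

\end{document}
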